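\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{Sharp rates and thresholds for cascade blow-up in dyadic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheskidov, Dai and Palasek constructed solutions of the Obukhov dyadic model that blow up instantaneously from zero data. We show that such solutions exist for every intermittency parameter $\alpha>0$ and every shell ratio, and that all of them obey the same bounds, shell by shell. This determines the order of every Sobolev norm as $t\to0+$. In the energy-critical case, for instance, the $\ell^2$ norm is comparable to $\log(1/t)$. Applying the main estimate backward in time, we prove that the inviscid model is globally well-posed in the endpoint space $H^\alpha$, which answers a question of Kiselev and Zlato\v s. Finally, for every $\alpha>2$ we exhibit a mixed Desnyansky--Novikov--Obukhov model that blows up in finite time without a force.
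\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of the Navier--Stokes equations
\[
\partial_tu-\nu\Delta u+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0,
\]
can be smooth at a time $T_*$ and yet be unbounded as $t\to T_*+$. This \emph{instantaneous blow-up} was discovered in \cite{CDP25}, and is caused by energy arriving from infinite frequency. In \cite{CDP26}, Cheskidov, Dai and Palasek studied it in the Obukhov model
\begin{equation}\label{O}
X_k'=-\nu N_k^2X_k+N_k^\alpha X_{k+1}^2-N_{k-1}^\alpha X_{k-1}X_k,\qquad k\ge1,\qquad X_0=0.
\end{equation}
Here $N_k=\lambda^k$ with $\lambda>1$, and $\alpha>0$ measures intermittency. Three-dimensional flows correspond to $1\le\alpha\le5/2$. We allow $\nu\ge0$, and write
\[
\|X\|_{H^r}^2=\sum_{k\ge1}N_k^{2r}X_k^2,\qquad \|X\|_{B^r_{2,\infty}}=\sup_{k\ge1}N_k^r|X_k|.
\]
When $\nu>0$ the critical exponent is $r=\alpha-2$, so the energy is critical at $\alpha=2$. For the inviscid model, Kiselev and Zlato\v s \cite{KZ} proved global regularity in $H^r$ for $r>\alpha$ and asked about $r=\alpha$. For the viscous model, Palasek proved non-uniqueness of Leray--Hopf solutions \cite{Pal24}, and forced blow-up when the frequencies grow super-exponentially \cite{Pal26}. See \cite{CDF} for a survey.

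Theorems 1.1, 1.3 and 1.4 of \cite{CDP26} give, for $\nu>0$, solutions with zero datum that are smooth for $t>0$ and have the following properties as $t\to0+$.
\begin{itemize}
\item For $1\le\alpha<2$ and $\lambda>2^{1/(2-\alpha)}$: $\|X(t)\|_{H^r}\gtrsim t^{-(r+2-\alpha)/2}$ along a sequence of times, for $r>\alpha-2$.
\item For $\alpha=2$: $\|X(t)\|_{\ell^2}\gtrsim(\log\frac1t)^{1/3}$, and $X(t)\to0$ in $H^r$ for $r<-\log2/\log\lambda$.
\item For $\alpha>2$: $\|X(t)\|_{\ell^2}\to1$, and $t^{-r/\alpha}\lesssim\|X(t)\|_{H^r}\lesssim t^{-r/\alpha-\varepsilon}$ for $0<r<\alpha$.
\end{itemize}
We remove the restriction on $\lambda$, find the exact rates, and show that the rates do not depend on how the solution is constructed.

\subsection{The inverse cascade and its blow-up rates}

A \emph{solution from rest} is a sequence $X_k\in C^1([0,\infty))$ that solves \eqref{O}, has $X_k(0)=0$ for all $k$ and $X(t)\in\ell^2$ for $t>0$, and satisfies
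\begin{equation}\label{EI}
\|X(t)\|_{\ell^2}^2+2\nu\int_s^t\|X\|_{H^1}^2\,d\tau\le\|X(s)\|_{\ell^2}^2,\qquad0<s<t.
\end{equation}
The integral term is omitted if $\nu=0$. Thus energy may be created only at $t=0$. The instantaneous blow-ups of \cite{CDP26} all belong to this class. For a nonzero solution from rest, put $E=\lim_{t\to0+}\|X(t)\|_{\ell^2}\in(0,\infty]$ and
\begin{equation}\label{AN}
A(t)=\begin{cases}t^{-(2-\alpha)/2},&\nu>0,\ \alpha<2,\\ \log(1/t),&\nu>0,\ \alpha=2,\\ E,&\nu=0\text{ or }\alpha>2,\end{cases}
\qquad\qquad \cN(t)=\big(tA(t)\big)^{-1/\alpha}.
\end{equation}
These will be the amplitude and the frequency of the front of the cascade.

\begin{theorem}[Existence and profile of instantaneous blow-up]\label{main}
Let $\alpha>0$, $\lambda>1$ and $\nu\ge0$.

\emph{(i)} For every $\mathfrak m>0$ there is a solution from rest with $\|X(1)\|_{\ell^2}=\mathfrak m$.

\emph{(ii)} Let $X$ be any nonzero solution from rest. Then $X\ge0$, and $X\in C((0,\infty);H^r)$ for all $r\in\mathbb R$ if $\nu>0$, and for all $r<\alpha$ if $\nu=0$. The limit $E$ is finite if and only if $\nu=0$ or $\alpha>2$. There is $t_0>0$ such that, for $0<t\le t_0$ and $k\ge1$,
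\begin{equation}\label{upper}
X_k(t)\le\frac{C}{tN_k^\alpha}\exp\Big(-c\Big(\frac{\cN(t)}{N_k}\Big)^{\gamma}-\frac{\nu N_k^2t}2\Big),\qquad\gamma=\frac{\log2}{\log\lambda},
\end{equation}
and, for every $B\ge1$,
\begin{equation}\label{lower}
X_k(t)\ge\frac{c_B}{tN_k^\alpha}\qquad\text{whenever }N_k\ge B_0\,\cN(t)\text{ and }\nu N_k^2t\le B.
\end{equation}
The positive constants $c,C,B_0$ depend only on $\alpha,\lambda,\nu$, and $c_B$ depends also on $B$. Only $t_0$ depends on the solution.
\end{theorem}

\begin{corollary}[Sharp blow-up rates]\label{rates}
Let $\nu>0$ and $r\in\mathbb R$. For every nonzero solution from rest and all small $t$, the norm $\|X(t)\|_{H^r}$ is comparable to the following quantity, with constants depending only on $\alpha,\lambda,\nu,r$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
&r<\alpha&r=\alpha&r>\alpha\\ \hline
\alpha<2&t^{-(r+2-\alpha)/2}&t^{-1}&t^{-(r+2-\alpha)/2}\\
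\alpha=2&t^{-r/2}(\log\frac1t)^{1-r/2}&t^{-1}(\log\log\frac1t)^{1/2}&t^{-r/2}\\
\alpha>2&E\,(Et)^{-r/\alpha}&t^{-1}(\log\frac1t)^{1/2}&t^{-(r+2-\alpha)/2}
\end{array}
\]
In the three rows, the critical norm $\|X(t)\|_{B^{\alpha-2}_{2,\infty}}$ is comparable to $1$, $\log\frac1t$ and $E^{2/\alpha}t^{-(\alpha-2)/\alpha}$, respectively. If $\nu=0$, then $\|X(t)\|_{H^r}\asymp E(Et)^{-r/\alpha}$ for $r<\alpha$, and $X(t)\in B^\alpha_{2,\infty}\setminus H^\alpha$ for small $t$.
\end{corollary}

\begin{remark}
For $\nu>0$, the blow-up is therefore always of Type~I when $\alpha<2$, and always of Type~II when $\alpha\ge2$. The zero datum is attained in $H^r$ exactly when $r<\min\{0,\alpha-2\}$. A footnote to \cite[Remark 2.3]{CDP26} suggests, on numerical grounds, that for $\alpha>2$ the rate $t^{-r/\alpha}$ continues to hold when $r>\alpha$. This is not the case. By \eqref{lower}, the front leaves behind a wake that reaches the dissipation scale, and the wake dominates these norms.
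\end{remark}

If $\nu=0$ and $X$ is a nonzero solution from rest, then $-X(T-t)$ starts in $B^\alpha_{2,\infty}$ and loses all of its energy at time $T$. This sharpens \cite[Corollary 1.8]{CDP26}, where the datum is placed in $H^r$ for $r<\alpha$. Our next theorem shows that no decay of $N_k^\alpha X_k(0)$, however slow, is compatible with blow-up. Write $x^\pm=\max\{\pm x,0\}$.

\begin{theorem}[Inviscid regularity at the endpoint]\label{endpoint}
Let $\nu=0$, $\alpha>0$ and $\lambda>1$. Let $X(0)\in B^\alpha_{2,\infty}$ have arbitrary signs. If the lifespan $T$ of the solution of \eqref{O} in $B^\alpha_{2,\infty}$ is finite, then
\begin{equation}\label{life}
T\,\limsup_{k\to\infty}N_k^\alpha X_k(0)^-\ge c,\qquad c=c(\lambda^\alpha)>0.
\end{equation}
In particular, every datum in $H^\alpha$ generates a unique solution in $C([0,\infty);H^\alpha)$.
\end{theorem}

\begin{remark}
The $H^\alpha$ question was raised in \cite{KZ} and is listed as open in \cite[Remark 1.9(iv)]{CDP26}. That remark also shows that the datum $X_k(0)=-aN_k^{-\alpha}$, $a>0$, blows up by the time $((1-\lambda^{-2\alpha})a)^{-1}$. Hence \eqref{life} is optimal up to the constant.
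\end{remark}

\subsection{The mixed model in the supercritical range}

We also consider the mixed Desnyansky--Novikov--Obukhov model
\begin{equation}\label{DNO}
X_k'=-\nu N_k^2X_k+N_{k-1}^\alpha X_{k-1}(X_k+\eta X_{k-1})-N_k^\alpha X_{k+1}(X_{k+1}+\eta X_k),
\end{equation}
with $X_0=0$. The pure Desnyansky--Novikov model blows up for $\alpha>3$ \cite{Che}. For smooth non-negative data it is regular when $\alpha\le3$ and $\lambda$ is large \cite{Zha}; see also \cite{BMR}. Jeong and Li \cite{JL} proved inviscid blow-up when the Obukhov part is small. Theorem 1.10 of \cite{CDP26} announces viscous blow-up for $\lambda=2$, $\eta=10^{-5}$ and $\alpha$ near $5/2$, with the proof deferred to a later paper.

\begin{theorem}[Finite-time blow-up for every $\alpha>2$]\label{mixed}
Let $\alpha>2$ and $\nu\ge0$. Let $\lambda$ be sufficiently large depending on $\alpha$, and let $\eta=\exp(-\lambda^\alpha)$. There is a datum supported on two shells whose smooth solution of \eqref{DNO} has finite lifespan $T$ and satisfies
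\[
\lim_{t\to T-}\|X(t)\|_{H^r}=\infty\qquad\text{for all }r>\frac{\log(5/4)}{\log\lambda}.
\]
\end{theorem}

For $\nu>0$ the range of $\alpha$ is optimal, since the usual enstrophy estimate gives global regularity when $\alpha\le2$. The mechanism is the one described heuristically in \cite[Section 1.2]{CDP26}, and is related to Tao's delayed transfer \cite{Tao}. We choose parameters for which it can be verified by hand.

\begin{remark}
Theorem~\ref{mixed} does not cover the case $\lambda=2$ announced in \cite{CDP26}. We do not prove the analogue of the energy jump for the Navier--Stokes equations themselves, which is \cite[Conjecture 1.5]{CDP26}. We also leave open whether $\mathfrak m$ determines the solution in Theorem~\ref{main}.
\end{remark}

\textbf{Organization of the paper.} Section~\ref{s2} contains a smoothing estimate, on which Theorems~\ref{main} and~\ref{endpoint} both rest. Section~\ref{s3} proves Theorem~\ref{main} and Corollary~\ref{rates}. Sections~\ref{s4} and~\ref{s5} prove Theorems~\ref{endpoint} and~\ref{mixed}.

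\section{A smoothing estimate at the endpoint}\label{s2}

Set $\Lambda=\lambda^\alpha$, $\mu=\Lambda^{-2}$, and
\[
Z_k=N_k^\alpha X_k,\qquad S_k^2=N_k^{2\alpha}\sum_{j\ge k}X_j^2=\sum_{j\ge k}\mu^{j-k}Z_j^2.
\]
Then $|Z_k|\le S_k$ and $S_{k+1}\le\Lambda S_k$, and \eqref{O} becomes
\begin{equation}\label{Z}
Z_k'=-\nu N_k^2Z_k+\mu Z_{k+1}^2-Z_{k-1}Z_k.
\end{equation}
By variation of constants, a component that is non-negative at one time stays non-negative. If $P_k$ is the projection onto the first $k$ shells, then
\begin{equation}\label{low}
\frac d{dt}\|P_kX\|_{\ell^2}^2=-2\nu\|P_kX\|_{H^1}^2+2N_k^\alpha X_kX_{k+1}^2.
\end{equation}
Subtracting the integrated form of \eqref{low}, with index $k-1$, from \eqref{EI} gives
\begin{equation}\label{tail}
S_k(t)^2+2\int_s^t\Big(Z_{k-1}Z_k^2+\nu\sum_{j\ge k}\mu^{j-k}N_j^2Z_j^2\Big)d\tau\le S_k(s)^2,\qquad s<t.
\end{equation}

The next lemma is proved by differentiating products of neighboring shells. This device comes from the Lyapunov functions of \cite{Che} and \cite[Lemma 2.2]{CDP26}; the latter controls $H^q$ for $q<\alpha$. Localizing it in frequency allows us to reach the endpoint, with no regularity assumed beyond finite energy.

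\begin{lemma}\label{smooth}
Let $m\ge1$ and $0<\kappa<1$. On an interval $(a,b)$, suppose that $Z_j\ge0$ for $j\ge m$ and that $Z_m,Z_{m+1}\le M$. Suppose also that $S_k<\infty$ and that \eqref{Z} and \eqref{tail} hold for all $k>m$. Then
\[
S_n(t)\le C\Big(\frac1{t-a}+\kappa^{n-m}M\Big),\qquad n>m,\quad a<t<b,
\]
where $C=C(\alpha,\lambda,\kappa)$. If $\nu=0$, then $C$ depends only on $\Lambda$ and $\kappa$.
\end{lemma}

\begin{proof}
Fix $a<s<t<b$ and put $D_k=\int_s^tZ_k^3$. For $k\ge m+2$,
\[
(Z_{k-1}Z_k)'\ge\mu Z_k^3-Z_{k-2}Z_{k-1}Z_k-Z_{k-1}^2Z_k-\nu(N_{k-1}^2+N_k^2)Z_{k-1}Z_k.
\]
Integrate over $[s,t]$. By \eqref{tail}, the term $Z_{k-1}Z_k(t)$, the integral of the viscous term, and the fluxes $\int Z_{k-2}Z_{k-1}^2$ and $\int Z_{k-1}Z_k^2$ are all at most $CS_{k-1}(s)^2$. The two remaining terms factor as
\[
Z_{k-2}Z_{k-1}Z_k=(Z_{k-2}Z_{k-1}^2)^{\frac12}(Z_{k-2}^3)^{\frac16}(Z_k^3)^{\frac13},\qquad Z_{k-1}^2Z_k=(Z_{k-1}Z_k^2)^{\frac12}(Z_{k-1}^3)^{\frac12}.
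\]
Young's inequality therefore gives
\begin{equation}\label{rec}
D_k\le\tfrac14\kappa^6(D_{k-1}+D_{k-2})+CS_{k-1}(s)^2,\qquad k\ge m+2.
\end{equation}

Fix $n>m$. Define $\zeta=\max_{m<j\le n}\kappa^{n-j}S_j$ and $M_n=\kappa^{n-m}M$. Let $\omega_j=\kappa^{3(j-n)}$ for $j\le n$, and $\omega_j=\Lambda^{2(j-n)}$ for $j\ge n$. Then $S_j^2\le\omega_j\zeta^2$ for $j>m$, and $\kappa^3\omega_j\le\omega_{j+1}\le\Lambda^2\omega_j$. Since $D_m,D_{m+1}\le(t-s)M^3$, induction in \eqref{rec} yields
\[
D_k\le Q\omega_k\quad(k\ge m),\qquad Q=C\zeta(s)^2+C(t-s)M_n^3.
\]
For $k>m$ the function $S_k$ is nonincreasing. By Minkowski's inequality in $L^{3/2}(s,t)$,
\[
(t-s)^{2/3}S_k(t)^2\le\sum_{j\ge k}\mu^{j-k}D_j^{2/3}\le(Q\omega_k)^{2/3}\sum_{i\ge0}\Lambda^{-2i/3}.
\]
Taking $m<k\le n$, we obtain
\begin{equation}\label{zeta}
\zeta(t)^3\le C\frac{\zeta(s)^2}{t-s}+CM_n^3.
\end{equation}
For $a<a'<t$, let $F=\sup_{a'<\tau\le t}(\tau-a')\zeta(\tau)$. This is finite because $\zeta$ is nonincreasing. Applying \eqref{zeta} to the times $(a'+\tau)/2$ and $\tau$ gives $F^3\le CF^2+C(t-a')^3M_n^3$. Hence $F\le C(1+(t-a')M_n)$. Since $S_n\le\zeta$, the lemma follows on letting $a'\to a$.
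\end{proof}

\section{Instantaneous blow-up}\label{s3}

For a non-negative solution, \eqref{low} shows that
\begin{equation}\label{mono}
e^{\nu N_k^2t}\|P_kX(t)\|_{\ell^2}\quad\text{is nondecreasing.}
\end{equation}
A solution from rest is non-negative, and for it \eqref{low} and \eqref{Z} also give
\begin{equation}\label{feed}
\|P_kX(t)\|_{\ell^2}\le N_k^\alpha\int_0^tX_{k+1}^2\,d\tau,\qquad Z_k(t)\le\int_0^tZ_{k+1}^2\,d\tau.
\end{equation}

\subsection{Existence}

As in \cite{CDP26}, we start with all the energy in one remote shell. We normalize at time $1$, and then \eqref{mono} takes the place of the barrier argument that required a large shell ratio.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $X^K$ solve the first $K$ equations of \eqref{O}, with $X^K_j\equiv0$ for $j>K$ and $X_k^K(0)=F\delta_{k,K}$, where $F\ge0$. This is a global non-negative solution of the full system, and it satisfies the energy equality. The norm $\|X^K(1)\|_{\ell^2}$ is continuous in $F$ and lies between $e^{-\nu N_K^2}F$ and $F$. We may therefore choose $F$ so that it equals $\mathfrak m$.

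By \eqref{mono} for $t\le1$, and by the energy equality for $t\ge1$,
\[
0\le X_k^K(t)\le e^{\nu N_k^2}\mathfrak m,\qquad t\ge0.
\]
Thus each component and its derivative are bounded uniformly in $K$. Along a subsequence, every component converges locally uniformly on $[0,\infty)$. The limit $X$ solves \eqref{O} and has $X_k(0)=0$. Lemma~\ref{smooth} with $m=1$ gives
\[
\sum_{j\ge k}X_j^K(t)^2\le C_{\mathfrak m}N_k^{-2\alpha}(1+t^{-2}),\qquad k\ge2.
\]
Hence $X^K(t)\to X(t)$ in $\ell^2$ for each $t>0$. It follows that $\|X(1)\|_{\ell^2}=\mathfrak m$, and \eqref{EI} holds by Fatou's lemma.
\end{proof}

\subsection{Upper bounds}

For the rest of this section, $X$ is a nonzero solution from rest and $\cE(t)=\|X(t)\|_{\ell^2}$. Constants depend only on $\alpha,\lambda,\nu$. The time $t_0$, which we decrease as needed, and the meaning of ``large $k$'' may depend on $X$. Since $\cE$ is nonincreasing, we may assume that $\cE>0$ on $(0,t_0]$.

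The components $Z_1,Z_2$ are bounded on $[0,\infty)$ by some $M$. Lemma~\ref{smooth} gives $S_k(t)\le C(t^{-1}+M)$ for $k\ge2$, and \eqref{tail} gives $S_k(t)\le e^{-\nu N_k^2t/2}S_k(t/2)$. These bounds imply the regularity asserted in Theorem~\ref{main}(ii). They also show that the flux in \eqref{low} tends to zero as $k\to\infty$, so \eqref{EI} is an equality. For small $t_0$ we obtain
\begin{equation}\label{U1}
Z_k(t)\le S_k(t)\le Ct^{-1}e^{-\nu N_k^2t/2},\qquad k\ge1,\quad0<t\le t_0.
\end{equation}

\begin{lemma}\label{energy}
If $\nu=0$ or $\alpha>2$, then $E<\infty$. In all cases $\cE\lesssim A$ on $(0,t_0]$. If $\nu=0$ or $\alpha\ge2$, then also $\cE\gtrsim A$ on $(0,t_0]$.
\end{lemma}

\begin{proof}
If $\nu=0$, then $\cE$ is constant. Let $\nu>0$, so that $\cE\cE'=-\nu\|X\|_{H^1}^2$. Put $q=\max\{\alpha,2\}$ and $G=t^{-1-(q-\alpha)/2}$. By \eqref{U1}, $N_k^qX_k\lesssim G$. Hence $\|X\|_{H^1}^2\lesssim R^2\cE^2+G^2R^{2-2q}$ for every $R>0$. The choice $R=(G/\cE)^{1/q}$ gives
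\begin{equation}\label{ode}
-(\cE^{2/q})'\lesssim G^{2/q}=\begin{cases}t^{-2+\alpha/2},&\alpha\le2,\\ t^{-2/\alpha},&\alpha>2.\end{cases}
\end{equation}
Integration proves every claim except the lower bound for $\alpha=2$.

For $\alpha=2$, \eqref{ode} gives $\cE(s)\le\cE(t)+C\log(t/s)$ when $s<t$. By \eqref{feed},
\[
\|P_kX(t)\|_{\ell^2}\le N_k^2\int_0^t\cE^2\,ds\le CN_k^2t(1+\cE(t))^2.
\]
So at least half of the energy lies in shells with $N_k^2\gtrsim\cE/(t(1+\cE)^2)$. Consequently
\[
-\cE'\gtrsim\frac1t\Big(\frac{\cE}{1+\cE}\Big)^2.
\]
Since $\cE$ is positive and nonincreasing, this forces $E=\infty$. Then $-\cE'\gtrsim1/t$ for small $t$, and $\cE\gtrsim\log(1/t)$.
\end{proof}

By \eqref{AN}, for small $t$ we have
\begin{equation}\label{front}
-\frac{d\log\cN}{d\log t}\asymp1,\qquad\nu\cN(t)^2t\le\nu.
\end{equation}
For large $k$, define the small time $t_k$ by $\cN(t_k)=N_k$. Equivalently, $N_k^\alpha A(t_k)=1/t_k$. We claim that
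\begin{equation}\label{U3}
Z_k(t)\le C/t_k,\qquad0\le t\le t_0.
\end{equation}
For $t\ge t_k$ this follows from \eqref{U1}. For $t\le t_k$, use \eqref{mono}, \eqref{front} and Lemma~\ref{energy} to get $X_k(t)\le e^\nu\cE(t_k)\lesssim A(t_k)$.

\begin{proof}[Proof of \eqref{upper}]
Put $\bar w_k=t\sup_{s\le t}Z_k(s)$. By \eqref{feed}, $\bar w_k\le\bar w_{k+1}^2$. Let $n$ be the largest index with $N_n\le c_0\cN(t)$, where $c_0\in(0,1)$ is a constant. The index $n$ is large when $t$ is small. By \eqref{U3} and \eqref{front}, $\bar w_n\le Ct/t_n\le1/2$ if $c_0$ is small enough. Hence
\[
tZ_k(t)\le2^{-2^{n-k}}\qquad\text{for }k\le n.
\]
In this range $2^{n-k}\asymp(\cN/N_k)^\gamma$ and $\nu N_k^2t\le\nu$, so \eqref{upper} follows. For $k>n$ we have $\cN/N_k\lesssim1$, and \eqref{upper} follows from \eqref{U1}.
\end{proof}

\subsection{Lower bounds}

Put $w_k=tZ_k(t)$. We first show that each shell is excited when the front passes, and then that it stays excited until viscosity takes over.

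\begin{lemma}\label{activate}
There are constants $c,B_1>0$ such that, for every large $k$, we have $w_k(s_k)\ge c$ for some $s_k\in[ct_k,B_1t_k]$.
\end{lemma}

\begin{proof}
It suffices to find $s_k\le B_1t_k$ with $Z_k(s_k)\gtrsim1/t_k$. Indeed, \eqref{feed} and \eqref{U3} give $Z_k(s)\lesssim s/t_k^2$, so that $s_k\gtrsim t_k$.

Suppose that $\nu=0$ or $\alpha\ge2$, and let $t=B_1t_k$. For large $k$ we have $A(t)\ge A(t_k)/2$. Hence $\cE(t)\gtrsim A(t_k)$, with a constant independent of $B_1$. By \eqref{U1}, the shells $j\ge k$ have total $\ell^2$ norm at most $CA(t_k)/B_1$. Fix $B_1$ large. Then \eqref{feed} gives
\[
A(t_k)\lesssim\|P_{k-1}X(t)\|_{\ell^2}\lesssim N_k^\alpha t_k\sup_{s\le t}X_k(s)^2.
\]
Multiplying by $N_k^\alpha$ yields $\sup_{s\le t}Z_k(s)\gtrsim1/t_k$.

Suppose that $\nu>0$ and $\alpha<2$, so that $t_k=N_k^{-2}$. Here we use an iteration from \cite[Proposition 2.5]{CDP26}. Put $y_k=N_k^{-2}\sup_{[0,t_0]}Z_k$. Duhamel's formula gives $y_k\le Dy_{k+1}^2$ with $D=\mu\lambda^4/\nu$. If $Dy_n\le1/2$ for infinitely many $n$, then every $y_k$ vanishes, which is impossible. So $y_k\ge1/(2D)$ for large $k$. By \eqref{U1}, the supremum is attained at a time $\lesssim N_k^{-2}$.
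\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Use $\sigma=\log t\le\log t_0$ as the time variable. By \eqref{Z} and \eqref{U1},
\begin{equation}\label{w}
\frac{dw_k}{d\sigma}\ge(1-w_{k-1}-\nu N_k^2t)\,w_k,\qquad0\le w_k\le W,
\end{equation}
for a constant $W\ge1$. Let $\sigma_k=\log s_k$, and fix a constant $\beta\in(0,1/4]$ with $w_k(\sigma_k)>\beta$ for all large $k$. By \eqref{front}, $\sigma_{k+1}\le\sigma_k+C$ and $|\sigma_k|=O(k)$.

Let $\rho_k$ be the largest $\sigma\le\log t_0$ with $\nu N_{k+1}^2e^\sigma\le1/4$. Call an interval $[p,q]\subset[\sigma_k,\rho_k]$ a \emph{gap for shell $k$} if $w_k\le\beta$ on it. We claim that, for large $k$, gaps have length at most a constant $h_*$.

Let $[p,q]$ be a gap of length $h$. By \eqref{w}, $dw_{k+1}/d\sigma\ge w_{k+1}/2$ on $[p,q]$, and $dw_{k+1}/d\sigma\ge-Ww_{k+1}$ for $\sigma\le p$. Since $w_{k+1}(q)\le W$,
\[
w_{k+1}(\sigma)\le\begin{cases}We^{-(q-\sigma)/2},&p\le\sigma\le q,\\ We^{-h/2+W(p-\sigma)},&\sigma\le p.\end{cases}
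\]
Put $b=2\max\{\log(W/\beta),\log\lambda\}$. If $h\ge b$, then $w_{k+1}\le\beta$ on
\[
I=\Big[p-\frac{h-b}{2W},\ q-b\Big].
\]
Choose $h_*$ so large that $h\ge h_*$ implies both $|I|\ge(1+\frac1{4W})h$ and $q-b\ge\sigma_{k+1}$. The interval $I$ cannot contain $\sigma_{k+1}$, and $q-b\le\rho_{k+1}$. So $I$ is a gap for shell $k+1$. Iterating, we obtain gaps whose lengths grow exponentially with the shell index. But a gap for shell $j$ has length at most $\log t_0-\sigma_j=O(j)$. This proves the claim.

Now let $k$ be large, $s_k\le t\le t_0$ and $\nu N_k^2t\le B$. Then $\sigma-\rho_k\le C_B$. By the claim, there is $\sigma'\in[\sigma-h_*-C_B,\sigma]$ with $w_k(\sigma')\ge\beta$. By \eqref{w},
\[
w_k(\sigma)\ge\beta e^{-(W+B)(h_*+C_B)}.
\]
Finally, by \eqref{front} there is $B_0\ge1$ such that $N_k\ge B_0\cN(t)$ implies $t\ge B_1t_k\ge s_k$. After decreasing $t_0$, this condition also implies that $k$ is large.
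\end{proof}

\begin{proof}[Proof of Corollary~\ref{rates} and end of the proof of Theorem~\ref{main}]
Summing \eqref{upper} gives the upper bounds in
\[
\|X(t)\|_{H^r}\asymp\frac1t\begin{cases}\cN^{r-\alpha},&r<\alpha,\\ \big(1+\log(t^{-1/2}/\cN)\big)^{1/2},&r=\alpha,\ \nu>0,\\ t^{-(r-\alpha)/2},&r>\alpha,\ \nu>0.\end{cases}
\]
For the lower bounds, apply \eqref{lower} with $B=1+\nu\lambda^2B_0^2$. If $r<\alpha$, use the first shell with $N_k\ge B_0\cN$. If $r>\alpha$, use the first shell with $N_k\ge B_0t^{-1/2}$. If $r=\alpha$, use these two shells and all those between them. In the same way, $\|X(t)\|_{B^{\alpha-2}_{2,\infty}}\asymp t^{-1}\cN^{-2}$.

Substituting \eqref{AN} gives the stated rates. The case $r=0$ shows that $E=\infty$ when $\nu>0$ and $\alpha\le2$. If $\nu=0$, then $N_k^\alpha X_k(t)\asymp1/t$ for all large $k$, so $X(t)\in B^\alpha_{2,\infty}\setminus H^\alpha$.
\end{proof}

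\section{Inviscid regularity at the endpoint}\label{s4}

Let $\nu=0$ and $V_k=-Z_k$. Then
\begin{equation}\label{V}
V_k'=V_{k-1}V_k-\mu V_{k+1}^2,\qquad(S_k^2)'=2V_{k-1}V_k^2,\qquad V_0=0.
\end{equation}
The first equation is an ODE in $\ell^\infty$ with a bounded quadratic vector field. The field also satisfies $\|V'\|_{\ell^2}\le2\|V\|_{\ell^\infty}\|V\|_{\ell^2}$. It is therefore locally well-posed in both spaces, and $\ell^2$ regularity persists throughout the lifespan in $\ell^\infty$. So the last assertion of Theorem~\ref{endpoint} follows from \eqref{life}.

Three elementary facts follow from \eqref{V}. A component that is non-positive at some time stays non-positive. Next,
\begin{equation}\label{grow}
V_k^+(t)\le V_k^+(0)\exp\int_0^tV_{k-1}^+\,ds.
\end{equation}
Lastly, the solution can be continued as long as $\sup_kV_k^+$ is bounded, since Gronwall's inequality then bounds $\sup_kS_k$.

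As in \cite{KZ}, we follow the leading edge of a hypothetical singularity and the sign changes behind it. The argument there uses the factor $N_k^{r-\alpha}$ gained from data in $H^r$, $r>\alpha$. We use Lemma~\ref{smooth} and an average over shells instead.

\subsection{The leading edge}

In this section constants depend only on $\Lambda$. Let $L\ge2$ be a constant to be fixed at the end; the other constants will not depend on it. Suppose, for contradiction, that $T<\infty$ and that for some $n_0\ge2$,
\[
V_k^+(0)\le e^{-L}/T\qquad\text{for all }k>n_0.
\]
Ruling this out proves \eqref{life} with $c=e^{-L}$.

Put $a_k=\sup_{[0,T)}S_k$. Since $S_1$ is constant, these numbers are finite. They satisfy $|V_k|\le a_k$ and $a_{k+1}\le\Lambda a_k$. Induction in \eqref{grow} shows that, for $n\ge n_0$ and $t\le T$,
\begin{equation}\label{small}
\int_0^tV_n^+\le L\quad\Longrightarrow\quad V_j^+\le1/T\ \text{ on }[0,t)\ \text{ for all }j>n.
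\end{equation}
The solution cannot be continued past $T$, so $\int_0^TV_n^+>L$ for every $n\ge n_0$. In particular $a_n\ge1/T$ for these $n$. Let $\tau_n<T$ be the first time at which $\int_0^{\tau_n}V_n^+=L$. By \eqref{small}, the times $\tau_n$ increase, and
\begin{equation}\label{step}
\int_{\tau_{n-1}}^{\tau_n}V_n^+\ge L-1,\qquad n>n_0.
\end{equation}

For $n\ge n_0$, define
\[
\Theta_n=\sup\{t<T:\ V_j>0\text{ on }[0,t]\text{ for all }j\ge n\}.
\]
Each $V_j$ with $j\ge n_0$ is positive at some time after $\tau_j$, hence on all of $[0,\tau_j]$. Therefore $\tau_n\le\Theta_n\le\Theta_{n+1}\le T$.

The function $s\mapsto V(\Theta_m-s)$ solves \eqref{Z} with $\nu=0$, and satisfies \eqref{tail} with equality. Lemma~\ref{smooth}, with $\kappa=\Lambda^{-6}$, gives
\begin{equation}\label{back}
V_n(t)\lesssim\frac1{\Theta_m-t}+\Lambda^{-6(n-m)}a_m,\qquad n>m\ge n_0,\quad0<t<\Theta_m.
\end{equation}

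\subsection{The time between sign changes}

The next lemma says that a long wait between two sign changes costs energy.

\begin{lemma}\label{wait}
For $m>n_0$ we have $\Theta_m-\Theta_{m-1}\lesssim a_{m-2}^2/a_{m+1}^3$.
\end{lemma}

\begin{proof}
Assume that $\Delta=\Theta_m-\Theta_{m-1}>0$, and put $a=a_{m-2}$. Then $V_{m-1}\le0$ on $[\Theta_{m-1},T)$, while $V_j>0$ on $[0,\Theta_m)$ for $j\ge m$. Measure time from $\Theta_{m-1}$. On $[0,\Delta)$, the functions $y=-V_{m-1}\in[0,\Lambda a]$ and $z=V_m\in(0,\Lambda^2a]$ satisfy
\[
y'\ge\mu z^2-ay,\qquad z'=-yz-\mu V_{m+1}^2.
\]
Thus $z$ is nonincreasing, and
\[
\mu tz(t)^2\le y(t)+a\int_0^ty\le\Lambda a+a\log\frac{z(0)}{z(t)}\lesssim\frac{a^2}{z(t)}.
\]
Hence $z\le M:=C(a^2/\Delta)^{1/3}$ on $[\Delta/4,\Delta)$.

If $M\Delta<4$, then $\Delta\lesssim1/a$, and the lemma follows from $a_{m+1}\le\Lambda^3a$. So assume that $M\Delta\ge4$. On $[\Delta/4,\Delta)$ we have $V_{m+1}'\le MV_{m+1}$, and the equation for $z$ gives $\mu\int_{\Delta/4}^\Delta V_{m+1}^2\le M$. Therefore, for $t\in[\Delta/2,\Delta)$,
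\[
V_{m+1}(t)^2\le e^2M\int_{t-1/M}^tV_{m+1}^2\lesssim M^2.
\]
Apply Lemma~\ref{smooth} backward in time on $(\Delta/2,\Delta)$. At $t_*=3\Delta/4$ it gives $S_{m+1}(t_*)\lesssim\Delta^{-1}+M\lesssim M$. It follows that also $S_m(t_*)\lesssim M$.

By \eqref{V}, $S_{m+1}$ is nondecreasing at all times before $t_*$, and $S_m$ is nonincreasing at all times after $t_*$. Since $S_{m+1}\le\Lambda S_m$, we conclude that $a_{m+1}\lesssim M$. This is the desired inequality.
\end{proof}

\subsection{Averaging over shells}

\begin{proof}[Proof of Theorem~\ref{endpoint}]
Call $n$ \emph{good} if $\Lambda^ja_j\le\Lambda^{n+1}a_{n+1}$ for all $j\le n+1$. The running maximum of $\Lambda^ja_j$ increases from $n$ to $n+1$ only if $n$ is good, and then by a factor of at most $\Lambda^2$. Since $\Lambda^Ja_J\ge\Lambda^J/T$ for large $J$, at least $J/2-O(1)$ of the indices $n\le J$ are good. Here and below, $O(1)$ may depend on the solution but not on $J$.

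\emph{A Type I bound at good shells.} Let $n$ be large and good. For $j\le n+1$, the ratio $a_j/a_{n+1}$ lies between $\Lambda^{-(n+1-j)}$ and $\Lambda^{n+1-j}$. Summing Lemma~\ref{wait}, we find
\[
a_n(\Theta_n-\Theta_m)\le C_1\Lambda^{5(n-m)},\qquad n_0\le m<n.
\]
We claim that
\begin{equation}\label{typeI}
V_n(t)\le\frac{C_2a_n}{1+a_n(\Theta_n-t)},\qquad0<t<\Theta_n.
\end{equation}
Put $D=a_n(\Theta_n-t)$. If $D\le2C_1\Lambda^5$, use $V_n\le a_n$. Otherwise, let $m$ be the smallest integer in $[n_0,n-1]$ with $2C_1\Lambda^{5(n-m)}\le D$. Then $\Theta_m-t\ge(\Theta_n-t)/2$, so the first term in \eqref{back} is at most $2a_n/D$.

If $m>n_0$, the second term is $\lesssim\Lambda^{-5(n-m)}a_n\lesssim a_n/D$, by the minimality of $m$. If $m=n_0$, it is at most $1/T\le a_n/D$, because $n$ is large. This proves \eqref{typeI}.

\emph{Summation.} Define
\[
g_n=\log\big(1+a_n(\Theta_n-\tau_n)\big),\qquad\tilde g_n=\log\big(1+a_n(\Theta_n-\tau_{n-1})\big),
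\]
so that $\tilde g_n\ge g_n\ge0$. By \eqref{step} and \eqref{typeI},
\begin{equation}\label{drop}
\tilde g_n-g_n\ge(L-1)/C_2\qquad\text{for large good }n.
\end{equation}
On the other hand, for every $n>n_0$, Lemma~\ref{wait} gives
\[
e^{\tilde g_n}\le\Lambda e^{g_{n-1}}+a_n(\Theta_n-\Theta_{n-1})\le\Lambda e^{g_{n-1}}+C(a_{n-2}/a_{n+1})^3.
\]
Since $a_{n-2}/a_{n+1}\ge\Lambda^{-3}$, it follows that
\[
\tilde g_n\le g_{n-1}+C_3+3\log(a_{n-2}/a_{n+1}).
\]
Sum over $n_0<n\le J$. The logarithms telescope, and $a_n\ge1/T$ for $n\ge n_0$. Hence
\[
\sum_{n_0<n\le J}(\tilde g_n-g_n)\le C_3J+O(1).
\]
Comparing with \eqref{drop} and letting $J\to\infty$, we obtain $L-1\le2C_2C_3$. The choice $L=2+2C_2C_3$ gives a contradiction.
\end{proof}

\section{Finite-time blow-up in the mixed model}\label{s5}

For $r\ge\alpha$, the nonlinearity in \eqref{DNO} is a bounded quadratic map on $H^r$. Its $H^r$ norm is at most $C\|X\|_{B^\alpha_{2,\infty}}\|X\|_{H^r}$. A finitely supported datum therefore generates a unique solution, continuous in every $H^r$, which exists as long as its $B^\alpha_{2,\infty}$ norm stays bounded.

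In this section constants are absolute, $\Lambda$ is large, $\eta=e^{-\Lambda}$ and $\delta=\Lambda^{-3}$. We also assume that $\lambda^{\alpha-2}\ge5/4$. Given a time $t_k$ with $M_k:=X_k(t_k)>0$, set
\[
b_j=X_{k+j}/M_k,\qquad\tau=N_k^\alpha M_k(t-t_k),\qquad\epsilon=\nu N_k^{2-\alpha}/M_k.
\]
Then $b_j=0$ for $j\le-k$, and for $j>-k$,
\begin{equation}\label{b}
b_j'=-\epsilon\lambda^{2j}b_j+\Lambda^{j-1}b_{j-1}(b_j+\eta b_{j-1})-\Lambda^jb_{j+1}(b_{j+1}+\eta b_j).
\end{equation}
We say that shell $k$ is \emph{active} at $t_k$ if $\epsilon\le\eta$ and, at $\tau=0$,
\[
b_1=\delta,\qquad-\eta^{5/4}\le b_2\le\eta,\qquad|b_j|\le\eta^{j/2}\ \ (j\ge3),\qquad|b_j|\le2^{|j|}\ \ (j<0).
\]

\begin{lemma}\label{transfer}
If shell $k$ is active at $t_k$, then shell $k+1$ is active at a time $t_{k+1}$ with
\[
0<t_{k+1}-t_k\le\Lambda^{1/2}(N_k^\alpha M_k)^{-1},\qquad M_{k+1}\ge\tfrac45M_k.
\]
Moreover, $X_k\ge\frac25M_k$ on $[t_k,t_{k+1}]$.
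\end{lemma}

\begin{proof}
Write $(y,z,v)=(b_0,b_1,b_2)$ and $\theta=\int_0^\tau z$. Let $[0,\tau_*]$ be the maximal interval on which
\begin{gather*}
\tau\le\Lambda^{1/2},\qquad\theta\le1.1,\qquad|y|\le2,\qquad\delta/2\le z\le2,\qquad|v|\le\delta z,\\
|b_3|\le\eta,\qquad|b_j|\le2\eta^{j/2}\ \ (j\ge4),\qquad|b_j|\le\tfrac32\,2^{|j|}\ \ (j<0).
\end{gather*}
These bounds control the $B^\alpha_{2,\infty}$ norm, so the solution exists beyond $\tau_*$. The weighted supremum over $j\ge4$ is continuous in time, since the solution is continuous in every $H^r$. We show that only the condition $|v|\le\delta z$ can be saturated at $\tau_*$.

\emph{Distant shells.} The viscous term in \eqref{b} only damps. For $j<0$ the other terms are $O(\Lambda^j4^{|j|})=O(\Lambda^{-1}2^{|j|})$. For $j\ge4$ they are $O(\Lambda^j\eta^{j-1})=O(\Lambda^4\eta\cdot\eta^{j/2})$. Thus
\[
|b_j|\le(1+C\Lambda^{-1/2})2^{|j|}\quad(j<0),\qquad|b_j|\le\tfrac32\eta^{j/2}\quad(j\ge4).
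\]
Also,
\[
b_3'=(\Lambda^2v-\epsilon\lambda^6)b_3+\Lambda^2\eta v^2+O(\Lambda^3\eta^4),\qquad\Lambda^2\int_0^{\tau_*}|v|\le2\Lambda^{-1/2}.
\]
It follows that $-C\eta^{3/2}\le b_3\le\eta/2$.

\emph{The rotating pair.} We have $y'=-z^2+O(\Lambda^{-1})$ and $z'=z(y+O(\Lambda^{-1}))$. Hence $(e^{-i\theta}(y+iz))'=O(\Lambda^{-1})$, and
\begin{equation}\label{rot}
y+iz=e^{i\theta}+O(\Lambda^{-1/2}).
\end{equation}
Since $\cos1.1>0.45$, this gives $y\ge2/5$ and $z'\ge z/3$. Therefore $z\ge\delta e^{\tau/3}$ and $\tau_*\le C\log\Lambda$. So the conditions on $\tau$, $y$ and $z$ are not saturated.

\emph{The next shell.} By \eqref{b}, $v'=(\Lambda z-\epsilon\lambda^4)v+f$, where
\[
f=\Lambda\eta z^2+O(\Lambda^2\eta^2),\qquad\tfrac12\Lambda\eta\delta z\le f\le5\Lambda\eta.
\]
Note that $\epsilon\lambda^4\tau_*\le1$. Variation of constants gives $|v|\le C\Lambda^2\eta e^{\Lambda\theta}$ and
\[
v\,e^{-\Lambda\theta+\epsilon\lambda^4\tau}\ge-\eta^{5/4}+\tfrac12\eta\delta(1-e^{-\Lambda\theta}).
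\]
Since $\eta=e^{-\Lambda}$, we obtain
\[
|v|\le C\Lambda^2e^{\Lambda(\theta-1)},\qquad v\ge c\,\delta e^{\Lambda(\theta-1)}\quad\text{when }\theta\ge1/\Lambda.
\]
Because $|v|\le2\delta$, the lower bound forces $\theta\le1+C/\Lambda$. So the condition on $\theta$ is not saturated either, and $|v|=\delta z\ge\delta^2$ at $\tau_*$. The upper bound now gives $\theta=1+O(\Lambda^{-1}\log\Lambda)$ at $\tau_*$. In particular $v=\delta z$ there. By \eqref{rot} and $\sin1>0.84$, we have $z(\tau_*)\ge4/5$.

Let $t_{k+1}$ correspond to $\tau_*$. The new rescaled variables are $b_{j+1}(\tau_*)/z(\tau_*)$, and the new value of $\epsilon$ is $\epsilon\lambda^{2-\alpha}/z(\tau_*)\le\epsilon$. The bounds above, together with $|y(\tau_*)|\le1$, show that shell $k+1$ is active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed}]
Take $X(0)=(M_1,\delta M_1,0,0,\dots)$, with $M_1>0$ so large that $\nu N_1^{2-\alpha}/M_1\le\eta$. Shell $1$ is then active at $t_1=0$. By Lemma~\ref{transfer}, $M_k\ge(4/5)^{k-1}M_1$ for all $k$, and the times $t_k$ increase to a finite limit $T$. On $[t_k,t_{k+1}]$,
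\[
\|X(t)\|_{H^r}\ge\tfrac25\lambda^{rk}(4/5)^{k-1}M_1.
\]
This tends to infinity whenever $\lambda^r>5/4$.
\end{proof}

\end{document}
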